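\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title[Reaping and convergence]{Reaping families and convergent subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\restrict}{\mathord\upharpoonright}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\rs}{\mathfrak{r}_{\sigma}}
\newcommand{\rg}{\mathfrak{r}^{\mathrm{I}}_{\mathrm{game}}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hm}{\mathfrak{hom}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\cofM}{\mathrm{cof}(\mathcal{M})}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\RRR}{\mathcal{R}}
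\newcommand{\SSS}{\mathcal{S}}
\newcommand{\cube}{[\omega]^{\omega}}
\newcommand{\BS}{\omega^{\omega}}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\begin{abstract}
The one dimensional homogeneity number $\hm_1$ and the reaping game number $\rg$ are both proved, in $\ZFC$, to equal $\max\{\rr, \dd\}$.
This closes gaps left by Blass and by Cruz Chapital, Goto and Hayashi.
It is also proved that $\rr$ has uncountable cofinality whenever $\rr \leq \cofM$, which strengthens a theorem of Aubrey and of Shelah.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
The pigeonhole principle, the Bolzano--Weierstrass theorem and Ramsey's theorem each say that a given object becomes simple on some infinite subset of $\omega$.
For each of them one can ask how many infinite sets must be fixed in advance so that every object becomes simple on one of those sets.
For the first two theorems the answers are the following cardinals.

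\begin{Def} \label{def:reaping}
A set $X \in \cube$ \emph{reaps} $A \subseteq \omega$ if $X \cap A$ or $X \setminus A$ is finite.
Otherwise $A$ \emph{splits} $X$.
A family $\RRR \subseteq \cube$ is \emph{reaping} if every subset of $\omega$ is reaped by a member of $\RRR$.
It is \emph{$\sigma$-reaping} if any countably many subsets of $\omega$ are reaped by a single member of $\RRR$.
The least sizes of such families are $\rr$ and $\rs$ respectively.
\end{Def}

A family is $\sigma$-reaping exactly when every sequence in $2^{\omega}$ converges along one of its members.
The usual proof of the Bolzano--Weierstrass theorem applies the pigeonhole principle infinitely often and then diagonalizes.
This does not yield $\rs \leq \rr$, because a reaping family need not contain the diagonal set.
Vojt\'{a}\v{s}~\cite{vojtas} asked whether the two cardinals are equal.
A related question of Miller~\cite{miller} is whether $\rr$ can have countable cofinality, which $\rs$ cannot.

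The same diagonalization has obstructed the computation of other invariants.
As usual, $\dd$ is the dominating number, while $\nonM$ and $\cofM$ are the uniformity and the cofinality of the meager ideal.

\begin{Def} \label{def:hom}
For $n \geq 2$, $\hm_n$ is the least size of a subfamily of $\cube$ containing a homogeneous set for every $c: [\omega]^n \rightarrow 2$.
The cardinal $\hm_1$ is the least size of a subfamily of $\cube$ such that every $f: \omega \rightarrow \omega$ is constant or one-to-one on one of its members.
\end{Def}

\begin{Theorem}[see \S3 of Blass~\cite{blass}] \label{thm:blass}
$\hm_n = \max\{\rs, \dd\}$ for every $n \geq 2$, and
\begin{align*}
\max\{\rr, \dd\} \leq \hm_1 \leq \max\{\rs, \dd\}.
\end{align*}
\end{Theorem}

Thus $\hm_1$ is the only one of these numbers that is not determined in \cite{blass}.
An identical gap appeared later in the work of Cruz Chapital, Goto and Hayashi on games.

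\begin{Def} \label{def:game}
Let $\AAA \subseteq \cube$.
In round $k$ of the \emph{reaping game for $\AAA$}, Player I names $n_k \in \omega$ and Player II answers with $i_k \in 2$.
It is required that $n_0 < n_1 < \dotsb$.
Put $N = \{n_k: k \in \omega\}$.
Player II wins if there is $A \in \AAA$ which reaps $N$ and satisfies $A \cap N = \{n_k: i_k = 1\}$.
The cardinal $\rg$ is the least size of a family $\AAA$ for which Player I has no winning strategy.
\end{Def}

\begin{Theorem}[\S4 of Cruz Chapital, Goto and Hayashi~\cite{games}] \label{thm:cgh}
\begin{align*}
\max\{\rr, \dd\} \leq \rg \leq \max\{\rs, \dd\}.
\end{align*}
\end{Theorem}

Both gaps vanish when $\rr = \rs$.
The main sufficient conditions for this equality come from the next two theorems.

\begin{Theorem}[Theorem 3.6 of Brendle~\cite{brendle}] \label{thm:brendle}
$\rs \leq \max\{\cf([\rr]^{\aleph_0}), \nonM\}$.
\end{Theorem}

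\begin{Theorem}[Aubrey~\cite{aubrey}] \label{thm:aubrey}
$\min\{\rr, \dd\} = \min\{\rs, \dd\}$.
In particular, if $\rr < \dd$, then $\rr = \rs$.
\end{Theorem}

Theorem \ref{thm:aubrey} shows that $\rr$ has uncountable cofinality when $\rr < \dd$.
A direct proof of this was given by Shelah~\cite{shelah}.

The main result of this paper is that, with no additional hypothesis, the lower bounds in Theorems \ref{thm:blass} and \ref{thm:cgh} are the true values:
\begin{align*}
\hm_1 = \rg = \max\{\rr, \dd\}.
\end{align*}
It rests on the fact that $\rr$ sets suffice for the Bolzano--Weierstrass theorem in all countable compact metric spaces at once.
For arbitrary bounded sequences of reals, an approximate form of the equality $\rr = \rs$ will be obtained.
If $\rr < \cofM$, or if $\rr < \aleph_{\omega}$, then there are $\rr$ sets such that every bounded sequence has a null set of cluster points along one of them.
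It follows that if $\rr$ has countable cofinality, then it lies above $\cofM$, and not only above $\dd$.
The questions of Vojt\'{a}\v{s} and Miller themselves are not decided here.

The approach is to make use of a counterexample instead of diagonalizing.
Suppose that some function $f$ is neither constant nor finite-to-one on any member of a reaping family.
Then $f$ can serve as a yardstick for every other function $g$, and reaping the one set $\{n: g(n) \leq f(n)\}$ does the work of infinitely many applications of the pigeonhole principle.

\section{Some preliminaries} \label{sec:prelim}
This section fixes notation and collects three standard tools.
They concern copies of reaping families, sparse subsets, and eventually different functions.

\begin{Def} \label{def:copy}
For $X, G \in \cube$, let $e_X$ be the increasing enumeration of $X$ and put $X \circ G = \{e_X(n): n \in G\}$.
A family $\RRR$ is \emph{closed under} $\GGG \subseteq \cube$ if $X \circ G \in \RRR$ whenever $X \in \RRR$ and $G \in \GGG$.
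\end{Def}

If $|\GGG| \leq \rr$, then a closure in $\omega$ steps extends any family of at most $\rr$ infinite sets to a family of at most $\rr$ infinite sets which is closed under $\GGG$.

\begin{Def} \label{def:hereditary}
A non-empty $\RRR \subseteq \cube$ is \emph{hereditarily reaping} if for each $X \in \RRR$ and each $f \in \BS$ which is bounded on $X$, there is $Y \in \RRR$ such that $Y \subseteq X$ and $f$ is constant on $Y$.
\end{Def}

The following is well known; compare 3.7 of \cite{blass}.

\begin{Lemma} \label{lem:hereditary}
Every family of at most $\rr$ infinite sets is contained in a hereditarily reaping family of size $\rr$.
\end{Lemma}
\begin{proof}
Let $\GGG$ be a reaping family of size $\rr$ which is closed under the removal of finite sets.
Then every subset of $\omega$ contains a member of $\GGG$ or is disjoint from one.
Extend the given family to a family $\RRR$ of size $\rr$ which is closed under $\GGG$.
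Given $X \in \RRR$ and $A \subseteq \omega$, choose $G \in \GGG$ contained in or disjoint from $e_X^{-1}(A)$.
Then $X \circ G$ belongs to $\RRR$ and is contained in $X \cap A$ or in $X \setminus A$.
If $f$ is bounded on $X$, then finitely many such steps make it constant.
\end{proof}

Fix a family $\DDD \subseteq \BS$ of size $\dd$ such that for every $f \in \BS$ there is $g \in \DDD$ with $f(n) < g(n)$ for all $n$.

\begin{Def} \label{def:sparse}
Let $g \in \BS$.
An infinite set $\{x_0 < x_1 < \dotsb\}$ is \emph{$g$-sparse} if $x_0 \geq g(0)$ and $x_{j+1} \geq g(x_j)$ for all $j$.
Given $\RRR \subseteq \cube$, choose a $g$-sparse subset of $X$ for each $X \in \RRR$ and $g \in \DDD$.
Let $\RRR^{+}$ consist of all finite modifications of these subsets and of the members of $\RRR$.
\end{Def}

Note that $|\RRR^{+}| \leq \max\{|\RRR|, \dd\}$.
Moreover, for every $X \in \RRR$ and every $g \in \BS$, the family $\RRR^{+}$ contains a $g$-sparse subset of $X$.

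\begin{Def} \label{def:cluster}
Let $K$ be a compact metric space, $F: \omega \rightarrow K$ and $X \in \cube$.
Then $L(F, X)$ is the set of all $y \in K$ such that every neighborhood of $y$ contains $F(n)$ for infinitely many $n \in X$.
\end{Def}

The set $L(F, X)$ is non-empty and compact, and $L(F, Y) \subseteq L(F, X)$ when $Y \subseteq X$.
It is a singleton if and only if $F$ converges along $X$.

By a theorem of Bartoszy\'{n}ski~\cite{bartoszynski}, for any fewer than $\nonM$ members of $\BS$ there is a member of $\BS$ which agrees with each of them only finitely often.
A bounded version of this will be needed in Section \ref{sec:null}.
It is important there that the bound depends on $w$ and $\kappa$ alone.

\begin{Lemma} \label{lem:ed}
Suppose $\dd \leq \kappa < \nonM$ and $w: \omega \rightarrow \omega \setminus \{0\}$.
There is $b \in \BS$ with the following property.
Let $\SSS$ be a family of at most $\kappa$ functions $S: \omega \rightarrow [\omega]^{< \aleph_0}$, each satisfying $|S(i)| \leq w(i)$ for all but finitely many $i$.
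Then there is $e \in \prod_{i \in \omega} b(i)$ such that for every $S \in \SSS$, $e(i) \notin S(i)$ for all but finitely many $i$.
\end{Lemma}
\begin{proof}
Say that $e$ \emph{avoids} $\SSS$ if the last condition holds.
It will first be shown that every such $\SSS$ is avoided by some $e \in \BS$.
Partition $\omega$ into intervals $J_i$ with $|J_i| = w(i)$, and for each $i$ fix a bijection $\pi_i: \omega \rightarrow \omega^{J_i}$.
For $S \in \SSS$ choose $g_S \in \BS$ so that, whenever $|S(i)| \leq w(i)$ and $m$ is the $j$th member of $S(i)$, the functions $g_S$ and $\pi_i(m)$ agree at the $j$th point of $J_i$.
Let $h \in \BS$ agree with each $g_S$ only finitely often.
Then $e(i) = \pi_i^{-1}(h \restrict J_i)$ defines a function which avoids $\SSS$.

Now suppose that no $b \in \DDD$ is as required, and let $\SSS_b$ be a counterexample for $b$.
The union of the families $\SSS_b$ has size at most $\kappa$, so it is avoided by some $e \in \BS$.
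There is $b \in \DDD$ with $e \in \prod_{i \in \omega} b(i)$.
This contradicts the choice of $\SSS_b$.
\end{proof}

\section{Constant or finite-to-one} \label{sec:settling}
This section constructs the family that is used in the rest of the paper.
The value of $\hm_1$ is then computed, and sequences with countably many cluster points are treated.

\begin{Def} \label{def:settling}
A set $X \in \cube$ \emph{settles} $f \in \BS$ if $f$ is constant or finite-to-one on $X$.
A family $\RRR \subseteq \cube$ is \emph{settling} if every $f \in \BS$ is settled by a member of $\RRR$.
It is \emph{hereditarily settling} if it is non-empty and, for all $X \in \RRR$ and $f \in \BS$, some $Y \in \RRR$ with $Y \subseteq X$ settles $f$.
\end{Def}

Recall that $f$ is finite-to-one on $X$ if and only if it tends to infinity along $X$.
A bounded function cannot do so, and hence every settling family is reaping.

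\begin{Lemma} \label{lem:settling}
There is a settling family of size $\rr$.
\end{Lemma}
\begin{proof}
Let $\RRR_0$ be a hereditarily reaping family of size $\rr$.
If it is settling, there is nothing more to do.
Otherwise fix $f \in \BS$ which is settled by no member of $\RRR_0$.

Consider $X \in \RRR_0$.
As $f$ is not finite-to-one on $X$, there is an infinite $X' \subseteq X$ on which $f$ is constant.
Also $f$ is unbounded on $X$, since otherwise it would be constant on a member of $\RRR_0$.
So there is an infinite $X'' \subseteq X$ on which $f$ is one-to-one.
By Lemma \ref{lem:hereditary}, let $\RRR_1$ be a hereditarily reaping family of size $\rr$ containing $X'$ and $X''$ for every $X \in \RRR_0$.

To see that $\RRR_1$ is settling, let $g \in \BS$.
Choose $X \in \RRR_0$ on which the characteristic function of $\{n: g(n) \leq f(n)\}$ is constant.
If $g \leq f$ on $X$, then $g$ is bounded on $X'$, and so it is constant on a member of $\RRR_1$.
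If $g > f$ on $X$, then $g$ tends to infinity along $X''$, and so $X''$ settles $g$.
\end{proof}

\begin{Theorem} \label{thm:settling}
There is a hereditarily settling family of size $\rr$.
\end{Theorem}
\begin{proof}
Let $\GGG$ be given by Lemma \ref{lem:settling} and let $\RRR \supseteq \GGG$ be a family of size $\rr$ which is closed under $\GGG$.
Suppose $X \in \RRR$ and $f \in \BS$.
If $G \in \GGG$ settles the function $n \mapsto f(e_X(n))$, then $X \circ G$ settles $f$.
\end{proof}

For the remainder of the paper, $\RRR$ is a fixed hereditarily settling family of size $\rr$.

\begin{Theorem} \label{thm:hom1}
$\hm_1 = \max\{\rr, \dd\}$.
\end{Theorem}
\begin{proof}
By Theorem \ref{thm:blass}, it suffices to show that every $f \in \BS$ is constant or one-to-one on a member of $\RRR^{+}$.
Let $X \in \RRR$ settle $f$.
It may be assumed that $f$ is finite-to-one on $X$.
Choose $g \in \BS$ so that $f(n) > \max\{f(0), \dotsc, f(m)\}$ whenever $n \in X$ and $n \geq g(m)$.
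Then $f$ is strictly increasing on every $g$-sparse subset of $X$, and $\RRR^{+}$ contains such a subset.
\end{proof}

\begin{Cor} \label{cor:equivalent}
$\hm_1 = \hm_2$ if and only if $\rr = \rs$.
\end{Cor}
\begin{proof}
If $\rr = \rs$, apply Theorem \ref{thm:blass}.
If $\rr < \rs$, then $\dd \leq \rr$ by Theorem \ref{thm:aubrey}, and so $\hm_1 = \rr < \rs = \hm_2$.
\end{proof}

\begin{Theorem} \label{thm:countable}
Let $K$ be a compact metric space and let $F: \omega \rightarrow K$ be such that $L(F, \omega)$ is countable.
Then $F$ converges along some member of $\RRR$.
\end{Theorem}
\begin{proof}
For $X \in \RRR$, the set $L(F, X)$ is non-empty, countable and compact.
So there is a largest ordinal $\alpha(X)$ for which its Cantor--Bendixson derivative of order $\alpha(X)$ is non-empty, and this derivative has a finite size $m(X)$.
Choose $X \in \RRR$ for which $\langle \alpha(X), m(X) \rangle$ is lexicographically least.
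Fix a point $z$ in the derivative of $L(F, X)$ of order $\alpha(X)$.

Let $f(n)$ be the least $k < n$ such that the distance from $F(n)$ to $z$ is at least $2^{-k}$, and let $f(n) = n$ if there is no such $k$.
Find $Y \in \RRR$ with $Y \subseteq X$ which settles $f$.
Suppose $f$ is constant on $Y$.
Then $L(F, Y) \subseteq L(F, X) \setminus \{z\}$.
Hence the derivative of $L(F, Y)$ of order $\alpha(X)$ has fewer than $m(X)$ points, contrary to the choice of $X$.
Therefore $f$ tends to infinity along $Y$, which means that $F$ converges to $z$ along $Y$.
\end{proof}

\begin{Cor} \label{cor:spaces}
Let $K$ be a compact metric space with at least two points.
Let $\rr(K)$ be the least size of a subfamily of $\cube$ such that every sequence in $K$ converges along one of its members.
Then $\rr(K) = \rr$ if $K$ is countable, and $\rr(K) = \rs$ otherwise.
\end{Cor}
\begin{proof}
Sequences taking two values show that $\rr \leq \rr(K)$, so the countable case follows from Theorem \ref{thm:countable}.
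An uncountable $K$ contains a copy of $2^{\omega}$ and is a continuous image of $2^{\omega}$.
Hence $\rr(K) = \rr(2^{\omega}) = \rs$ in that case.
\end{proof}

The next corollary shows that $\rs$ can enter the value of $\hm_2$ only through colorings with uncountably many limit patterns.

\begin{Cor} \label{cor:ramsey}
Let $c: [\omega]^2 \rightarrow 2$.
Define $F: \omega \rightarrow 2^{\omega}$ by $F(n)(m) = c(\{m, n\})$ for $m < n$ and $F(n)(m) = 0$ for $m \geq n$.
If $L(F, \omega)$ is countable, then $\RRR^{+}$ contains a homogeneous set for $c$.
\end{Cor}
\begin{proof}
By Theorem \ref{thm:countable}, $F$ converges to some $y \in 2^{\omega}$ along some $X \in \RRR$.
Find $Y \in \RRR$ with $Y \subseteq X$ on which $y$ is constant.
Choose $g \in \BS$ so that $F(n)$ and $y$ agree on $\{0, \dotsc, m\}$ whenever $n \in Y$ and $n \geq g(m)$.
If $m < n$ lie in a $g$-sparse subset of $Y$, then $c(\{m, n\}) = y(m)$.
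So every such subset is homogeneous.
\end{proof}

\section{The reaping game} \label{sec:game}
The value of $\rg$ is computed in this section.
A strategy for Player I gives rise to countably many subsets of $\omega$, and a $\sigma$-reaping family would reap all of them at once.
The following weaker alternative turns out to be enough.

\begin{Lemma} \label{lem:alternative}
Let $E_j \subseteq \omega$ for $j \in \omega$.
There is $X \in \RRR$ for which one of the following holds:
\begin{enumerate}
\item $X \cap E_j$ is finite for some $j$;
\item $X \setminus E_j$ is finite for every $j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $f(n)$ be the least $j < n$ with $n \notin E_j$, and let $f(n) = n$ if there is no such $j$.
Let $X \in \RRR$ settle $f$.
If $f$ has constant value $j$ on $X$, then $X \cap E_j \subseteq \{j\}$.
If $f$ tends to infinity along $X$, then (2) holds, because $f(n) > j$ implies $n \in E_j$.
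\end{proof}

\begin{Theorem} \label{thm:game}
$\rg = \max\{\rr, \dd\}$.
\end{Theorem}
\begin{proof}
By Theorem \ref{thm:cgh}, it suffices to show that Player I has no winning strategy in the reaping game for $\RRR^{+}$.
Regard a strategy as a function $\Sigma: 2^{< \omega} \rightarrow \omega$, where $\Sigma(t)$ is the number named after Player II has given the answers $t$.
Thus $\Sigma(s) < \Sigma(t)$ whenever $s$ is a proper initial segment of $t$, and in particular $\Sigma(t) \geq |t|$.
For $t \in 2^{< \omega}$ put
\begin{align*}
E_t = \{\Sigma(t^{\frown} 0^k): k \in \omega\}.
\end{align*}
This is the set of numbers named from the position $t$ onwards if Player II always answers $0$.
Apply Lemma \ref{lem:alternative} to these countably many sets to obtain $X \in \RRR$.

Suppose first that $X \cap E_t$ is finite for some $t$.
Let Player II give the answers $t$ and then answer $0$ forever.
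The set of numbers named is $N = \{\Sigma(t \restrict k): k < |t|\} \cup E_t$, so $X \cap N$ is finite.
Put
\begin{align*}
A = (X \setminus N) \cup \{\Sigma(t \restrict k): k < |t| \ \text{and} \ t(k) = 1\}.
\end{align*}
This is a finite modification of $X$, so it belongs to $\RRR^{+}$.
The set $A \cap N$ is finite and consists exactly of the numbers that were answered by $1$.
Hence Player II wins this run.

Suppose next that $X \setminus E_t$ is finite for every $t$.
Choose $g \in \BS$ so that $n \in E_t$ whenever $n \in X$, $n \geq g(m)$ and $|t| \leq m + 1$.
Let $A = \{x_0 < x_1 < \dotsb\}$ be a $g$-sparse subset of $X$ belonging to $\RRR^{+}$.
Let Player II answer $1$ exactly when the number just named is in $A$.
It will be shown by induction that every $x_j$ is named.

Since $x_0 \geq g(0)$, $x_0 \in E_{\emptyset}$.
All numbers below $x_0$ are answered by $0$, so Player I names the members of $E_{\emptyset}$ in increasing order until $x_0$ is reached.
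Now assume that $x_j$ is named, and let $t$ be the sequence of answers up to and including the answer to $x_j$.
Then $|t| \leq x_j + 1$ and $x_{j+1} \geq g(x_j)$, whence $x_{j+1} \in E_t$.
All numbers strictly between $x_j$ and $x_{j+1}$ are answered by $0$.
So Player I names the members of $E_t$ in increasing order until $x_{j+1}$ is reached.

Thus $A$ is contained in the set $N$ of numbers named, and it is exactly the set of numbers answered by $1$.
In particular $A$ reaps $N$, and Player II wins this run.
In neither case is $\Sigma$ a winning strategy.
\end{proof}

\section{Null sets of cluster points} \label{sec:null}
This section considers arbitrary sequences in $2^{\omega}$.
Let $\mu$ be the usual product measure on $2^{\omega}$.
The plan is to show that if $\dd \leq \rr < \nonM$, then a sequence whose cluster sets along $\RRR$ all have positive measure yields a function that $\RRR$ cannot settle.

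The count of independent blocks below is the one familiar from Bartoszy\'{n}ski's slalom characterization of the additivity of measure (see \cite{BJ}).
The closest earlier result is the theorem of Balcar, Hern\'{a}ndez-Hern\'{a}ndez and Hru\v{s}\'{a}k~\cite{rationals} that the reaping number for dense sets of rationals is at least $\cofM$.

\begin{Lemma} \label{lem:null}
Assume $\dd \leq \rr < \nonM$.
For every $F: \omega \rightarrow 2^{\omega}$ there is $X \in \RRR$ with $\mu(L(F, X)) = 0$.
\end{Lemma}
\begin{proof}
Write $L_X$ for $L(F, X)$, and assume towards a contradiction that $\mu(L_X) > 0$ for every $X \in \RRR$.

Lemma \ref{lem:ed} will be applied twice with $\kappa = \rr$.
Let $b$ be the bound it gives for the constant function $2$, and choose $c_i \geq 1$ with $2^{c_i} \geq b(i)$.
Let $b'$ be the bound it gives for the function $w'(i) = (i + 1) 2^{c_i}$.
For each $i$, fix pairwise disjoint sets $B_{i, k} \subseteq \omega$ of size $c_i$, for $k < b'(i)$.
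Fix an increasing sequence $\langle l_i: i \in \omega \rangle$ of integers with $B_{i, k} \subseteq l_i$ for all $k < b'(i)$.

For $X \in \RRR$, let $D_X(i)$ be the set of all $k < b'(i)$ such that some function from $B_{i, k}$ to $2$ has no extension in $L_X$.
As the sets $B_{i, k}$ are pairwise disjoint,
\begin{align*}
0 < \mu(L_X) \leq \left(1 - 2^{-c_i}\right)^{|D_X(i)|} \leq \exp\left(-|D_X(i)| \cdot 2^{-c_i}\right).
\end{align*}
Hence $|D_X(i)| \leq w'(i)$ for all but finitely many $i$.
By the choice of $b'$, there is $e' \in \prod_{i \in \omega} b'(i)$ such that for every $X \in \RRR$, $e'(i) \notin D_X(i)$ for all but finitely many $i$.
Let $\langle \tau_{i, m}: m < 2^{c_i} \rangle$ list without repetition the functions from $B_{i, e'(i)}$ to $2$.

Next, for each $X \in \RRR$, fix $y_X \in L_X$.
Choose $n^X_0 < n^X_1 < \dotsb$ in $X$ so that
\begin{align} \label{eq:close}
F(n^X_{j+1}) \restrict l_{n^X_j} = y_X \restrict l_{n^X_j} \quad \text{for all} \ j \in \omega.
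\end{align}
This is possible because $y_X \in L_X$.
For $i \in \omega$, let $\nu_X(i)$ be the least term of this sequence which is at least $i$, and put
\begin{align*}
S_X(i) = \{m < 2^{c_i}: \tau_{i, m} \subseteq y_X \ \text{or} \ \tau_{i, m} \subseteq F(\nu_X(i))\}.
\end{align*}
Then $|S_X(i)| \leq 2$.
By the choice of $b$, there is $e \in \prod_{i \in \omega} b(i)$ such that for every $X \in \RRR$, $e(i) \notin S_X(i)$ for all but finitely many $i$.
Write $\tau_i = \tau_{i, e(i)}$ and define $f \in \BS$ by
\begin{align*}
f(n) = \max\left(\{0\} \cup \{i \leq n: \tau_i \subseteq F(n)\}\right).
\end{align*}

\begin{Claim} \label{claim:unbounded}
$f$ is unbounded on every $X \in \RRR$.
\end{Claim}
\begin{proof}
For all large $i$, $e'(i) \notin D_X(i)$, and so $\tau_i$ has an extension in $L_X$.
For such an $i$, there are infinitely many $n \in X$ with $\tau_i \subseteq F(n)$.
Any such $n \geq i$ satisfies $f(n) \geq i$.
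\end{proof}

\begin{Claim} \label{claim:bounded}
For every $X \in \RRR$, $f$ is bounded on $\{n^X_j: j \in \omega\}$.
\end{Claim}
\begin{proof}
Fix $i_0$ such that $e(i) \notin S_X(i)$ for all $i \geq i_0$.
It suffices to show that $\tau_i \not\subseteq F(n^X_j)$ whenever $i_0 \leq i \leq n^X_j$.
If $n^X_j = \nu_X(i)$, this holds because $e(i) \notin S_X(i)$.
Otherwise $j > 0$ and $i \leq n^X_{j-1}$.
By \eqref{eq:close}, $F(n^X_j)$ and $y_X$ then agree on $l_i$, which contains the domain of $\tau_i$.
Since $e(i) \notin S_X(i)$, $\tau_i \not\subseteq y_X$, and therefore $\tau_i \not\subseteq F(n^X_j)$.
\end{proof}

By Claim \ref{claim:unbounded}, $f$ is not constant on any member of $\RRR$.
By Claim \ref{claim:bounded}, it is not finite-to-one on any member of $\RRR$.
This contradicts the fact that $\RRR$ is settling.
\end{proof}

\begin{Def} \label{def:rnull}
Let $\rr_{\mu}$ be the least size of a family $\AAA \subseteq \cube$ such that for every $F: \omega \rightarrow 2^{\omega}$ there is $X \in \AAA$ with $\mu(L(F, X)) = 0$.
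\end{Def}

Clearly $\rr_{\mu} \leq \rs$.
Binary expansion maps $2^{\omega}$ continuously onto $[0, 1]$ and takes null sets to null sets.
So a family as in Definition \ref{def:rnull} also gives every bounded sequence of reals a null set of cluster points.

\begin{Theorem} \label{thm:null}
If $\rr < \cofM$, then $\rr_{\mu} \leq \rr$.
In all cases $\rr_{\mu} \leq \cf([\rr]^{\aleph_0})$.
In particular, $\rr_{\mu} \leq \rr$ whenever $\rr < \aleph_{\omega}$.
\end{Theorem}
\begin{proof}
Recall that $\cofM = \max\{\dd, \nonM\}$ (see \cite{BJ}).
If $\rr < \dd$, then $\rr_{\mu} \leq \rs = \rr$ by Theorem \ref{thm:aubrey}.
If $\dd \leq \rr < \nonM$, then $\rr_{\mu} \leq \rr$ by Lemma \ref{lem:null}.
This proves the first statement.
In the remaining case $\nonM \leq \rr$, and Theorem \ref{thm:brendle} gives $\rr_{\mu} \leq \rs \leq \cf([\rr]^{\aleph_0})$.
Finally, $\cf([\aleph_n]^{\aleph_0}) = \aleph_n$ for $1 \leq n < \omega$.
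\end{proof}

\section{The cofinality of the reaping number} \label{sec:cofinality}
Theorem \ref{thm:null} will now be applied to Miller's question.
The argument that $\rs$ has uncountable cofinality produces a sequence which fails to converge along each member of a given family.
With a little more care, it produces a sequence whose cluster sets all have non-empty interior.

\begin{Lemma} \label{lem:interior}
If $\cf(\rr) = \omega$, then $\rr < \rr_{\mu}$.
\end{Lemma}
\begin{proof}
Let $\AAA \subseteq \cube$ have size at most $\rr$.
Write $\AAA$ as an increasing union $\bigcup_{k \in \omega} \AAA_k$ with $|\AAA_k| < \rr$ for all $k$.
Sets $A_k \subseteq \omega$ are chosen by recursion.
Given $A_0, \dotsc, A_{k-1}$, define for $s \in 2^k$
\begin{align*}
C_s = \{n \in \omega: \forall i < k \, [n \in A_i \leftrightarrow s(i) = 1]\}.
\end{align*}
There are fewer than $\rr$ infinite sets of the form $X \cap C_s$ with $X \in \AAA_k$ and $s \in 2^k$.
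Let $A_k$ split all of them.

Define $F: \omega \rightarrow 2^{\omega}$ by setting $F(n)(k) = 1$ if and only if $n \in A_k$.
Thus $C_s = \{n: s \subseteq F(n)\}$.
Let $X \in \AAA_k$ and choose $s \in 2^k$ for which $X \cap C_s$ is infinite.
By induction on the length of $t$, $X \cap C_t$ is infinite for every $t \in 2^{< \omega}$ extending $s$.
Hence $L(F, X)$ contains every member of $2^{\omega}$ which extends $s$, and so $\mu(L(F, X)) \geq 2^{-k}$.
Therefore $\AAA$ does not satisfy Definition \ref{def:rnull}.
\end{proof}

\begin{Theorem} \label{thm:cofinality}
If $\rr \leq \cofM$, then $\rr$ has uncountable cofinality.
\end{Theorem}
\begin{proof}
If $\rr < \cofM$, this follows from Theorem \ref{thm:null} and Lemma \ref{lem:interior}.
If $\rr = \cofM$, then $\rr$ is equal to $\dd$ or to $\nonM$, and both of these cardinals have uncountable cofinality.
\end{proof}

\begin{Cor} \label{cor:singular}
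If $\cf(\rr) = \omega$, then
\begin{align*}
\cofM < \rr = \hm_1 = \rg < \rs = \hm_2 \leq \cf([\rr]^{\aleph_0}).
\end{align*}
\end{Cor}
\begin{proof}
The first inequality is Theorem \ref{thm:cofinality}.
It gives $\dd < \rr$, so the equalities follow from Theorems \ref{thm:hom1}, \ref{thm:game} and \ref{thm:blass}.
Lemma \ref{lem:interior} shows that $\rr < \rr_{\mu} \leq \rs$.
Since $\nonM < \rr$, the last inequality follows from Theorem \ref{thm:brendle}.
\end{proof}

\end{document}
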